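# First-order transition between the phase states of amorphous carbon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transformation of graphite-like (GLC) into diamond-like (DLC) amorphous carbon is studied analytically in three dimensions. The network is divided into cells, each belonging to one of two megabasins of local structures. The structures and their bounded finite-range interactions are arbitrary. The transformation is proved to be first order whenever the energy $J$ of a GLC–DLC contact and the mismatch energy $B$ satisfy $0.99J-B\ge4$ in units of $k_BT$. The fraction of diamond-like cells then jumps from below $10^{-4}$ to above $1-10^{-4}$. The transition lies at the crossing of the megabasin free energies, up to an explicit small error, and coincides exactly with the percolation transition. Nothing is assumed about correlations inside either phase. The result extends to the Tersoff and Brenner potentials with a hard core, once a contact term of arbitrarily small energy per volume is added. The unmodified potentials remain undecided.

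## 1. Introduction

Amorphous carbon (a-C) is a random network of mainly three- and four-coordinated atoms. Its properties range from those of graphite to those of diamond as the mean coordination $z$ grows. Bakai, Turkin and Fateev [1] found in molecular dynamics (MD) simulations that this change is sharp near $z=3.32$. They interpreted GLC and DLC as two megabasins of the free energy and mapped their regions on the $(P,T)$-plane. They also proposed that the boundary is the percolation line of the $sp^3$ skeleton. Their method could not tell a first-order transition from a continuous transformation smeared by heterophase fluctuations.

Later experiments showed an abrupt, stress-driven onset of tetrahedral bonding [2], and machine-learned potentials reproduced the $sp^3$ content of deposited films [3]. Such work does not establish a singularity in the thermodynamic limit. The available criteria for a first-order polyamorphic transition come from mean-field two-state theories. Examples are the heterophase fluctuation model [4], which requires a large interfacial free energy, and the general treatment in [5].

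The rigorous theories of first-order transitions need information that is not available for a glass. Pirogov–Sinai theory [6] perturbs a few periodic ground states. Its extensions to restricted ensembles [7,8] require weak correlations inside each phase. The recent continuum theory [9] requires the energy to saturate in homogeneous regions. Chessboard arguments [10] require reflection positivity, which the box model [11] obtains by switching off the short-range potential between boxes. A megabasin of a-C contains exponentially many strongly interacting structures and need have none of these properties.

We show that none of them is needed. A large enough interfacial energy makes the transition first order, whatever happens inside the megabasins. To our knowledge this is the first criterion of this generality. The proof pastes pieces of independent samples into two single-phase samples and compares free energies. The pasting rule is Matheron's dead leaves construction [12], and the entropy is controlled by Shearer's inequality [13]. Entropy inequalities were combined with contours in a different way in [14], and induction on contour size is familiar from [6].

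All results concern equilibrium in the models defined below. No simulations are reported, and the kinetics of deposition is not treated.

## 2. Polyamorphism of a-C

Divide the sample into $V=L^3$ cells forming a periodic cubic lattice $\Lambda$. The state $\omega_x$ of cell $x$ describes the network inside it. It belongs to a standard measurable space $\Omega=\Omega_+\cup\Omega_-$ with an a priori probability measure $\lambda$. The disjoint sets $\Omega_+$ and $\Omega_-$, both of positive measure, are the diamond-like and graphite-like megabasins. For instance, they may consist of the non-crystalline structures with $z\ge3.4$ and $z\le3.3$.

Put $\sigma_x=\pm1$ when $\omega_x\in\Omega_\pm$, and let $V_+$ count the diamond-like cells. Let $\partial\sigma$ be the set of faces between unlike cells. Similarly, $\partial A$ is the set of faces between a set of cells $A$ and its complement. In units of $k_BT$ the energy is

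$$H=\sum_xw(\omega_x)+\sum_X\varphi_X(\omega)+J|\partial\sigma|-hV_+ .\tag{1}$$

The single-cell energy $w$ is any bounded function. The interactions $\varphi_X$ are translation invariant and of finite range, and $\varphi_X$ depends on the cells of a face-connected set $X$ of two or more cells. They may be many-body and frustrated. After adding constants, $0\le\varphi_X\le b_X$. The field $h$ is auxiliary, and its physical value is zero.

Define the mismatch energy

$$B=2\max_f\sum_{X\supset f}b_X ,\tag{2}$$

where $X\supset f$ means that $X$ contains both cells of the face $f$. For pair energies across faces with values in $[0,b]$, one has $B=2b$. The single-cell energies do not enter $B$.

Let $\mu=Z^{-1}e^{-H}\lambda^\Lambda$ be the Gibbs measure, with averages $\langle\cdot\rangle$. The free energy per cell, $g(h)=-\lim V^{-1}\ln Z$, exists and is concave [15]. The limiting diamond-like fraction is $-g'(h)$, or lies between the one-sided values at a corner. Let $g_\pm$ be the free energies at $h=0$ with every cell confined to $\Omega_\pm$.

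In [1] a crossing of the megabasin free energies is a necessary condition for the transformation. We shall prove that it is sufficient for a first-order transition when

$$K:=0.99J-B\ge4 .\tag{3}$$

Throughout,

$$q=4e^{1-K}<0.2,\qquad \varepsilon=q^6<10^{-4},\qquad t_n=\frac{q^{4n+6}}{1-q},\qquad N=\lfloor\sqrt L\rfloor .\tag{4}$$

## 3. Topology of the interfaces in a-C

We first show that an interface can persist only if the entropy of its shape pays for it.

For a probability measure $\nu$ on configurations, let $D(\nu)$ be its relative entropy with respect to $\lambda^\Lambda$, and put $F(\nu)=D(\nu)+\nu(H)$. The variational principle gives $F(\nu)\ge F(\mu)=-\ln Z$.

Call a random set of cells $A=A(\omega)$ *admissible* if it satisfies two conditions:

- The rule defining it commutes with translations, and $p=\mu(x\in A)$ lies in $(0,1)$.
- At each face of $\partial A$, the cell in $A$ is diamond-like and the other cell is graphite-like.

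Let $S(A)$ be the Shannon entropy of $A$, and put

$$\delta=\mu(\sigma_x=-1\mid x\in A)+\mu(\sigma_x=+1\mid x\notin A).$$

**Lemma 1.** *For every admissible $A$ there are probability measures $\nu_\pm$ such that*

$$pF(\nu_+)+(1-p)F(\nu_-)\le F(\mu)+S(A)-[(1-\delta)J-B]\langle|\partial A|\rangle .\tag{5}$$

*If $A=\{x:\sigma_x=+1\}$, then $\nu_\pm$ is supported on $\Omega_\pm^\Lambda$. For every admissible $A$,*

$$[(1-\delta)J-B]\langle|\partial A|\rangle\le S(A).\tag{6}$$

*Proof.* Take independent samples $\omega^1,\omega^2,\dots$ from $\mu$, with sets $A^1,A^2,\dots$. Give cell $x$ the state $\omega^k_x$, where $k$ is the first index with $x\in A^k$. Let $\nu_+$ be the law of the resulting configuration. Define $\nu_-$ in the same way from the complements.

*Energy.* Under $\nu_+$ one cell has the law $\mu(\cdot\mid x\in A)$. Thus $p\nu_++(1-p)\nu_-$ reproduces all single-cell averages of $\mu$ exactly.

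For a set $X$, consider the first sample whose set $A^k$ meets $X$. Its law is $\mu$ conditioned on an event of probability at least $p$. If $X\subset A^k$, all of $X$ is copied from that sample. Otherwise we use $\varphi_X\le b_X$. Since $\varphi_X\ge0$,

$$p\,\nu_+(\varphi_X)\le\langle\varphi_X1_{X\subset A}\rangle+b_X\,\mu(X\text{ meets both }A\text{ and }A^c).$$

Add the corresponding bound for $\nu_-$. A connected set meeting both $A$ and $A^c$ contains a face of $\partial A$. By (2), the weighted interaction energy therefore exceeds that of $\mu$ by at most $B\langle|\partial A|\rangle$.

Apply the same argument to a face $f$ with cells $x,y$. If the first sample covers just one of them, that cell is diamond-like by admissibility. The other cell comes from a later, independent sample. Hence

$$p\,\nu_+(\sigma_x\ne\sigma_y)\le\mu(\sigma_x\ne\sigma_y;\ x,y\in A)+\mu(\sigma_y=-1\mid y\in A)\,\mu(f\in\partial A).$$

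Adding the bound for $\nu_-$ gives at most $\mu(\sigma_x\ne\sigma_y)-(1-\delta)\mu(f\in\partial A)$. Altogether,

$$p\nu_+(H)+(1-p)\nu_-(H)\le\mu(H)-[(1-\delta)J-B]\langle|\partial A|\rangle .\tag{7}$$

*Entropy.* Write $D_C(\nu)$ for the relative entropy of the marginal of $\nu$ on a set of cells $C$. Order the cells. By the chain rule, $D_C$ is a sum over $x\in C$ of the mean relative entropy of $\omega_x$ given the earlier cells of $C$. By convexity, each term increases when more cells are conditioned on. This has two consequences. First, $D_C+D_{C^c}\le D$. Second, if a random set $R$ contains each cell with probability $r$, then $\mathbb E\,D_{C\cap R}\le rD_C$, which is Shearer's inequality.

Let $\mu^A$ be $\mu$ conditioned on the value of $A$. Given all the $A^k$, the pasted configuration consists of independent pieces on the sets $A^k\cap R^k$. Here $R^k$ is the region not covered by the earlier samples. It is independent of $A^k$ and contains each cell with probability $(1-p)^{k-1}$. By convexity and Shearer's inequality,

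$$D(\nu_+)\le\sum_{k\ge1}\mathbb E\,D_{A^k\cap R^k}(\mu^{A^k})\le\frac1p\langle D_A(\mu^A)\rangle .$$

The same holds for $\nu_-$ with $A^c$ and $1-p$. Therefore

$$pD(\nu_+)+(1-p)D(\nu_-)\le\langle D(\mu^A)\rangle=D(\mu)+S(A).$$

With (7) this proves (5). Inequality (6) follows from $F(\nu_\pm)\ge F(\mu)$. ∎

To bound $S(A)$ we use contours. A *contour* $\gamma$ is a component of $\partial\sigma$, two faces being connected when they share an edge. It has two or four faces at each of its edges. Its *diameter* is the side of the smallest cube containing it, and is infinite if no cube of side less than $L$ does.

A contour of finite diameter is the boundary of a set of cells ${\rm Int}\,\gamma$ in that cube. It *encloses* the cells that it separates from the outside of the cube, which include ${\rm Int}\,\gamma$. Its *collar* consists of the cells bordering its faces. We need four facts, for $n\le N$ and large $L$.

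**(a)** *A contour of diameter greater than $n$ has at least $4n+6$ faces.*

This is clear if $|\gamma|\ge L$. Otherwise its diameter $m$ is finite. Each of the $m$ layers across its longest direction contributes at least four faces, and the two ends contribute at least two more.

**(b)** *A contour of diameter $n$ encloses at most $n|\gamma|/6$ cells.*

Each lattice row through the enclosed set contains at most $n$ enclosed cells and crosses $\gamma$ at least twice. Sum over the three directions.

**(c)** *Let $\gamma$ have diameter $n$, and let $\gamma'$ be another contour of the same configuration with diameter at least $n$. Then no face of $\gamma'$ borders a cell of ${\rm Int}\,\gamma$.*

The collar of $\gamma'$ is connected through faces that contain an edge of $\gamma'$, and none of those faces belongs to $\gamma$. If this collar met ${\rm Int}\,\gamma$, it would lie inside it, and $\gamma'$ would have diameter less than $n$. It follows also that ${\rm Int}\,\gamma$ and the collar of $\gamma$ form a set that is connected without crossing any such $\gamma'$.

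**(d)** *Fewer than $4^m/3$ possible contours of $m$ faces contain a given face.*

Grow a contour at random from that face. At each step, take the first edge, in a fixed order, that has an occupied face and an undecided face. Decide all its faces so that an even number are occupied. Each way of adding $j\ge1$ faces gets probability $\theta^j$, with $\theta=0.32$. Adding none, when parity allows it, gets probability $1-\theta^2$. These probabilities sum to at most one because $3\theta+\theta^3<1$, and the remaining probability aborts the growth. A contour of $m$ faces has at most $2m$ edges. It is therefore produced with probability at least $\theta^{m-1}(1-\theta^2)^{2m}>3\cdot4^{-m}$, which proves (d).

If $\Gamma$ is a random family from a list of contours, with $|\Gamma|$ faces in total, Gibbs' inequality gives

$$S(\Gamma)\le(K-1)\langle|\Gamma|\rangle+\sum_{\gamma\text{ in the list}}e^{-(K-1)|\gamma|}.\tag{8}$$

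By (a) and (d), the sum is at most $Vt_n$ for the list of all contours of diameter greater than $n$. It is at most $2t_n$ for those among them that border a given cell.

Let $\sigma^M$ be obtained from $\sigma$ by reversing the signs in ${\rm Int}\,\gamma$ for every contour of diameter at most $M$. Then $\partial\sigma^M$ consists exactly of the larger contours. Let $\varepsilon_M$ be the probability that a given cell is enclosed by a contour of diameter at most $M$. In particular, $\mu(\sigma_x\ne\sigma^M_x)\le\varepsilon_M$.

**Lemma 2.** *Assume (3). For large $L$, all $h$ and all $0\le M\le N$,*

$$\frac{\langle|\partial\sigma^M|\rangle}V\le r_M:=[1+120M(M+1)]\Big(t_M+\frac1V\Big),\qquad\varepsilon_M\le0.4\,\varepsilon+O(1/L).\tag{9}$$

*If $\mu(\sigma_x=+1)\le1/2$, then also*

$$\mu(\sigma^N_x=\sigma_x=+1)\ge0.995\,\mu(\sigma^N_x=+1)-o(1).\tag{10}$$

*Proof.* The hypotheses do not distinguish the two signs, so we may assume $\mu(\sigma_x=+1)\le1/2$. We use induction on $M$. By (b) and the bounds for smaller indices,

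$$\varepsilon_M\le\frac16\sum_{j<M}(j+1)r_j\le0.3\,t_0+O(N^4/V)\le0.4\,\varepsilon+O(1/L).$$

Here we used $q^4<0.0016$. It remains to bound $\partial\sigma^M$. The difficulty is that the set $\{\sigma^M=+1\}$ might be full of graphite-like holes, so that $\delta$ is large. We therefore open its holes and close them again, one size at a time.

Put $A_M=\{x:\sigma^M_x=+1\}$. Given $A_{j+1}$, call a contour of diameter $j+1$ a *hole* if its interior and collar lie in $A_{j+1}$. By (c), the interior and collar of any other contour of that diameter miss $A_{j+1}$. Remove the interiors of the holes to obtain $A_j$.

By (c), $\partial A_j$ is the disjoint union of $\partial A_{j+1}$ and these holes. Descending induction shows that $\sigma^j=+1$ on $A_j$, so $\sigma=+1$ on $A_0$. Again by (c), a cell bordering $\partial A_n$ lies in the interior of no contour of diameter at most $n$. If it belongs to $A_n$, it therefore belongs to $A_0$. Thus each $A_n$ has the boundary property required for admissibility.

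Write $p_n=\mu(x\in A_n)$, $Y_n=\langle|\partial A_n|\rangle/V$ and $u=t_M+1/V$. From (b) and $|\partial A_0|\le6|A_0|$,

$$Y_M\le Y_0\le6p_0,\qquad p_n\le(n+1)p_0,\qquad p_{n+1}-p_n\le\frac{n+1}6Y_n .\tag{11}$$

To specify $A_n$, give first $A_M$, which is fixed by its boundary up to complementation. Then give the holes in decreasing order of diameter. Those of diameter $j+1$ border cells of $A_{j+1}$. The chain rule, (8) and (11) yield

$$\frac{S(A_n)}V\le(K-1)Y_n+u+2p_0\sum_{j=n}^{M-1}(j+2)t_j .$$

Whenever $A_n$ is admissible with $\delta\le0.01$, inequality (6) now gives

$$Y_n\le u+2p_0\sum_{j=n}^{M-1}(j+2)t_j .\tag{12}$$

If $p_0\le20M(M+1)u$, then (11) already gives $Y_M\le r_M$. Suppose instead that $p_0>20M(M+1)u$. We prove (12) for $n=0,\dots,M$ in turn.

A diamond-like cell outside $A_n$ must be enclosed by a contour of diameter at most $M$. Also $1-p_n\ge1/2-\varepsilon_M$. So $A_n$ is admissible, and the second term of $\delta$ is at most $3\varepsilon_M<0.005$.

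The first term of $\delta$ is at most $(p_n-p_0)/p_0$. By (11), and (12) for smaller indices,

$$p_n-p_0\le\frac{M(M+1)}{12}u+\frac{p_0}6\sum_{j\ge0}(j+1)(j+2)^2t_j\le\Big(\frac1{240}+10^{-4}\Big)p_0<0.005\,p_0 .$$

Thus $\delta<0.01$, and (12) holds for $n$. At $n=M$ it reads $Y_M\le u\le r_M$, which completes the induction.

Finally take $M=N$. In the first case $p_N\le(N+1)p_0=o(1)$. In the second case $p_0\ge0.995\,p_N$. Since $\sigma^N=\sigma=+1$ on $A_0$, either case gives (10). ∎

## 4. Phase states of a-C

A *cluster* is a maximal face-connected set of cells from one megabasin.

**Theorem 1.** *Assume (3). There is a unique field $h^*$ with the following properties.*

1. *The free energy has a corner at $h^*$. The limiting diamond-like fraction is at most $\varepsilon$ for $h<h^*$ and at least $1-\varepsilon$ for $h>h^*$.*
2. *$|h^*-(g_+-g_-)|\le\varepsilon$.*
3. *For $h>h^*$ the diamond-like cells percolate and the graphite-like cells do not. Precisely, as $L\to\infty$, a given cell belongs with probability at least $1-\varepsilon$ to a diamond-like cluster of diameter greater than $\sqrt L$. The limiting probability that it belongs to a graphite-like cluster of diameter greater than $r$ decays exponentially in $r$. For $h<h^*$ the roles are exchanged.*

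*Proof.* By (9), $r_N=O(L^{-2})$. Any two cells are joined by a path crossing at most $3L$ faces. Hence, uniformly in $x$,

$$\mu(\sigma^N_x\ne\sigma^N_0)=O(1/L).\tag{13}$$

Let $E_\pm$ be the events $\sigma^N_0=\pm1$.

*Location.* By continuity, choose $h_L$ such that $\mu(\sigma_x=+1)=1/2$. Let $G=-\ln Z$, and let $G_\pm$ be the corresponding quantities for the two pure megabasins, all at the field $h_L$. Clearly $G\le G_\pm$.

Apply (5) to $A=\{\sigma=+1\}$, for which $\delta=0$ and $F(\nu_\pm)\ge G_\pm$. Using (8) with $K$ in place of $K-1$, we obtain

$$\tfrac12(G_++G_-)\le G+\ln2+V\sum_{m\ge6}(4e^{-K})^m\le G+\ln2+\tfrac12\varepsilon V .$$

Thus $|G_+-G_-|\le2\ln2+\varepsilon V$. Since $(G_+-G_-)/V=g_+-g_--h_L+o(1)$, the sequence $h_L$ is bounded. Every limit point $h^*$ satisfies property 2.

*The jump.* At $h_L$, relations (9) and (13) give $\mu(\sigma_x\ne\sigma^N_0)\le0.4\varepsilon+o(1)$. Each event $E_\pm$ therefore has probability at least $1/2-0.4\varepsilon-o(1)$. For large $L$,

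$$\langle V_+\mid E_+\rangle\ge(1-\varepsilon)V,\qquad\langle V_+\mid E_-\rangle\le\varepsilon V .\tag{14}$$

Jensen's inequality gives

$$Z(h_L+s)/Z(h_L)\ge\mu(E_\pm)\exp\big(s\langle V_+\mid E_\pm\rangle\big).$$

Use $E_+$ for $s>0$ and $E_-$ for $s<0$, and pass to the limit. The result is

$$-g'(h^*+0)\ge1-\varepsilon,\qquad-g'(h^*-0)\le\varepsilon .$$

Concavity gives property 1 and the uniqueness of $h^*$. The two conditional ensembles in (14) are the coexisting phases.

*Percolation.* By symmetry it suffices to treat $h<h^*$. For $0<s<h^*-h$, property 1 gives

$$\mu(V_+\ge V/2)\le e^{-sV/2}\,Z(h+s)/Z(h)\to0 .$$

Average (10) over $x$ and use (13). This gives $0.995\,\mu(E_+)\le\mu(E_+)/2+o(1)$, so $\mu(E_+)\to0$.

Apart from an event of vanishing probability, a diamond-like cell thus has $\sigma_x\ne\sigma^N_x$. It then lies in ${\rm Int}\,\gamma$ for a contour of diameter at most $N$, and so does its whole cluster. By (b), the probability that this cluster has diameter greater than $r$ is at most

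$$\frac16\sum_{j=r}^{N-1}(j+1)r_j+o(1)\le{\rm const}\cdot(r+1)^3q^{4r}+o(1).$$

Now suppose that the cluster of $x$ fits in a cube of side $N$. The outer boundary of a finite face-connected set of cells is connected through edges [16], so it is part of one contour. Either that contour has diameter at most $N$ and encloses $x$, or $\partial\sigma^N$ has a face within distance $O(N)$ of $x$. The second event has probability $O(N^3r_N)=o(1)$. An unenclosed cell is graphite-like unless $\sigma^N_x=+1$, which has vanishing probability. So $x$ lies in a graphite-like cluster of diameter greater than $N$ with probability at least $1-\varepsilon_N-o(1)$. ∎

We now set $h=0$ and construct the phase diagram. Let each cell contain a fixed number of atoms, and take $w=[e(\omega)+Pv(\omega)]/k_BT$ with bounded energy $e$ and volume $v$. Let $J$ and the $\varphi_X$ be independent of $P$ and uniformly continuous in $T$. Suppose that $v\le v_D$ on $\Omega_+$ and $v\ge v_G$ on $\Omega_-$. Suppose also that all volumes lie in an interval of length $\Delta$, with $v_G-v_D>2\varepsilon\Delta$.

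**Corollary.** *On a temperature interval where (3) holds with a fixed $K$, GLC and DLC are separated by a single continuous line $P^*(T)$. The volume per cell drops across it by at least $v_G-v_D-2\varepsilon\Delta$. The diamond-like cells percolate for $P>P^*$ and do not for $P<P^*$. If $P_0(T)$ solves $g_+=g_-$, then*

$$|P^*-P_0|\le\frac{\varepsilon\,k_BT}{v_G-v_D}.\tag{15}$$

*Proof.* The field $h^*$ maximizes $g(h)+h/2$, which falls with slope at least $1/2-\varepsilon$ on either side. Since $g$ is continuous in $(P,T)$ uniformly in $h$, the field $h^*$ is continuous too.

The difference $g_+-g_-$ decreases in $P$ at a rate of at least $(v_G-v_D)/k_BT$. By property 2, $h^*$ changes sign, and each of its zeros satisfies (15).

At a zero, (14) shows that the mean volume is at most $v_D+\varepsilon\Delta$ on $E_+$ and at least $v_G-\varepsilon\Delta$ on $E_-$. Repeat the Jensen argument with $P$ in place of $h$. The volume $k_BT\,\partial g/\partial P$ is then at most $v_D+\varepsilon\Delta$ on the right of the zero and at least $v_G-\varepsilon\Delta$ on its left. Concavity in $P$ permits only one such point.

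Thus $h^*>0$ below $P^*$ and $h^*<0$ above it. Continuity of $h^*$ makes $P^*(T)$ continuous, and Theorem 1 gives the rest. ∎

For example, define the megabasins by $z\ge3.4$ and $z\le3.3$, with $2\le z\le4$. Off the line, the mean coordination then takes no value between $3.301$ and $3.399$. All isoconfigurational curves $z(P,T)={\rm const}$ in this range collapse onto $P^*(T)$.

The argument also applies directly to atoms moving in space. Consider a potential $U=\sum_iu_i$ with a hard core of any diameter $r_0>0$. The site energy $u_i$ depends on the relative positions of the atoms within a distance $R$ of atom $i$, and $|u_i|\le\bar u$. The potentials of Tersoff and Brenner [17] have this form once the hard core is imposed. So do bounded finite-range machine-learned potentials.

Divide a periodic box into cubes of side $\ell>2(R+r_0)$. The *core* of a cell is the part farther than $r_0$ from its faces. Choose any two disjoint measurable sets $C_\pm$ of core configurations, each with positive Poisson weight under the hard-core condition. They may exhaust all possibilities, or they may exclude crystallites and intermediate structures. Use the grand canonical ensemble at activity $y$, with every core in $C_+\cup C_-$, and add $J|\partial\sigma|-hV_+$ to $U/k_BT$.

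**Theorem 2.** *Fix compact ranges of $T>0$ and $y>0$. There is a constant $C$, independent of $\ell$ and $C_\pm$, such that Theorem 1 holds for this atomic system, with $K=4$, whenever $J\ge C\ell^2$. At $h=0$, every continuous path in these ranges on which $g_+-g_-$ passes from above $\varepsilon$ to below $-\varepsilon$ crosses a point of GLC–DLC coexistence. For $J=C\ell^2$ the added energy per unit volume is $O(1/\ell)$.*

*Proof.* Put $\beta=1/k_BT$. Take for $\lambda$ the Poisson law of intensity $y'=ye^{\beta\bar u}$ in a cell, conditioned on its core being in $C_+\cup C_-$. The site energies then become $\beta(u_i+\bar u)\ge0$.

Let $Q_X$ be the set of points whose surrounding cube of half-side $R+r_0$ meets exactly the cells of $X$. Let $\varphi_X$ be the sum of the site energies of the atoms in $Q_X$. Each $X$ is a block of 1, 2, 4 or 8 cells, and the one-cell terms depend only on the cores. The regions $Q_X$ with $X\supset f$ lie in a slab of fixed thickness and area $O(\ell^2)$. The hard core thus gives $B=O(\ell^2)$.

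The only new difficulty in Lemma 1 is that pasting may violate the hard core. Call a face a *seam* if its cells come from different samples, and delete every atom within $r_0$ of a seam. This restores the hard core and changes no core configuration. It leaves $\varphi_X$ unchanged when all cells of $X$ come from one sample. Hence (7) remains valid.

Given the sets $A^k$, the emptied region $W$ is fixed and lies outside the cores. Under $\lambda^\Lambda$ its content is Poisson and independent of the rest. Emptying it therefore raises the relative entropy by at most $y'|W|$. Each seam contributes at most $2r_0(\ell+2r_0)^2$ to $|W|$.

A face becomes a seam only if the first sample covering either of its cells covers just one. So $p$ times the mean number of seams for $\nu_+$ is at most $\langle|\partial A|\rangle$, and likewise for $\nu_-$ with $1-p$. Lemma 1 thus holds with $B$ increased by $4y'r_0(\ell+2r_0)^2$, which is again $O(\ell^2)$.

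The limiting free energies exist by the standard subadditivity argument [15], since large blocks can be decoupled by emptying the margins along their surfaces. Lemma 2 and Theorem 1 use nothing else about the interactions.

The number of atoms per cell is bounded, so $h^*$ is continuous in $(T,y)$ as in the Corollary. By property 2 it vanishes somewhere on the path. Finally, there are three faces per cell of volume $\ell^3$, which gives the last assertion. ∎

## 5. Concluding remarks

Three questions raised in [1] are answered for every system of the form (1) that satisfies (3).

- Heterophase fluctuations do not smear the transformation. It is first order.
- The crossing of the megabasin free energies is sufficient for the transition, and locates it within (15).
- The topological and thermodynamic boundaries coincide, at the level of cells. The diamond-like fraction jumps over its percolation threshold, so the boundary is a line of discontinuity and not a level line of concentration.

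Condition (3) is a rigorous three-dimensional counterpart of the mean-field criterion in [4]. It goes beyond [6–11] because the interactions within a megabasin may be arbitrarily strong and need not be reflection positive. A megabasin may itself have several phases, critical correlations or glassy order. Unlike [11], Theorem 2 keeps the full potential across cell boundaries.

The linear dependence on $B$ is necessary. Give each face between like cells the energy $b$, and take $J=b$. The cells are then independent and $g$ is analytic, while $J=B/2$. No general criterion $J\ge\alpha B+{\rm const}$ can therefore have $\alpha<1/2$. Condition (3) has $\alpha=1/0.99$, so it is optimal up to a factor of about two.

To indicate the scale, take cells of side 5 Å at 2000 K with pair interactions. Condition (3) then reads $0.99\,\tau\gtrsim2\,\Delta\tau+0.44$ J/m². Here $\tau$ is the GLC–DLC contact energy per unit area, and $\Delta\tau$ is the spread of the mismatch energies per unit area.

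We have not shown that real carbon satisfies this condition. Nor have we decided the order of the transition for Tersoff's potential without the contact term. The structural contrast between the two phases, and the exclusion of crystallites, enter through the choice of megabasins. Within the cell description, what remains for a particular potential is to estimate the local energies $J$ and $B$.
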